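\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\tO}{\tilde O}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{The Order of Magnitude in Local Versus Global Colorability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_{c,r}(n)$ be the largest chromatic number of an $n$-vertex graph all of whose balls of radius $r$ are $c$-colorable. We prove that $M_{c,r}(n)=\Theta\big((n/\log n)^{1/(r+1)}\big)$ for fixed $r$ and fixed $c\ge 11$, closing the logarithmic gap left by Alon and Ben-Eliezer. For $3\le c\le 10$ we obtain the lower bound $\big(n/\log^{5/2+o(1)}n\big)^{1/(r+1)}$, which improves theirs for every $r\ge2$. The graphs are built by superimposing three blown-up random graphs on the triangles of a randomly thinned Ramanujan complex.
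\end{abstract}

\section{Introduction}

\subsection{Notation and Definitions}

The chromatic number and the independence number of a graph $G$ are denoted by $\chi(G)$ and $\alpha(G)$. For a vertex set $U$, $G[U]$ is the induced subgraph and $e(U)$ is its number of edges. The \emph{$k$-core} of a graph is its largest subgraph of minimum degree at least $k$. A graph with an empty $3$-core is \emph{$2$-degenerate}, and hence $3$-colorable. The \emph{$r$-ball} around a vertex is the subgraph induced by the vertices at distance at most $r$ from it.

\begin{definition}
For $\ell\ge c\ge2$ and $r\ge1$, let $f_c(\ell,r)$ be the largest $n$ such that every $n$-vertex graph with $c$-colorable $r$-balls is $\ell$-colorable. Let $M_{c,r}(n)$ be the largest chromatic number of an $n$-vertex graph with $c$-colorable $r$-balls.
\end{definition}

We study $f_c(\ell,r)$ for fixed $c,r$ and large $\ell$. Logarithms are natural. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $\ell\to\infty$, and $\tO(\cdot)$ hides a fixed power of $\log\ell$.

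\subsection{Background and our contribution}

\subsubsection*{Known upper bounds for $f_c(\ell,r)$}
A result of Krivelevich \cite{Kr} gives $f_2(\ell,r)=O((\ell\log\ell)^{2r})$, and one of Erd\H{o}s \cite{Er} leads to $f_3(\ell,r)=O((\ell\log\ell)^{r+3})$. Alon and Ben-Eliezer \cite{AB} analyzed the balls of the binomial random graph and proved that for $c\ge3$ and large $\ell$
\begin{equation}\label{eq:oldupper}
f_c(\ell,r)\le f_3(\ell,r)<(10\ell\log\ell)^{r+1}.
\end{equation}

\subsubsection*{Known lower bounds for $f_c(\ell,r)$}
Bogdanov \cite{Bo} proved that $f_c(\ell,r)=\Omega(\ell^{r+1})$. The journal version of \cite{AB} shows that $M_{c,r}(n)=O((n/\log n)^{1/(r+1)})$, that is,
\begin{equation}\label{eq:lower}
f_c(\ell,r)=\Omega(\ell^{r+1}\log\ell).
\end{equation}
It is also shown in \cite{AB} that \eqref{eq:lower} is tight for $r=1$. For $r\ge2$ the bounds \eqref{eq:oldupper} and \eqref{eq:lower} are a factor $\log^r\ell$ apart, and we know of no later improvement of either.

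\subsubsection*{The main contribution}
We show that \eqref{eq:lower} is the truth for every radius once $c\ge11$. For all fixed $r\ge1$ and $c\ge11$,
\begin{equation}\label{eq:main}
f_c(\ell,r)=\Theta(\ell^{r+1}\log\ell),
\qquad
M_{c,r}(n)=\Theta\Big((n/\log n)^{\frac1{r+1}}\Big)
\end{equation}
(Theorem \ref{thm:11}). For the remaining values $c\ge3$ we prove that for all fixed $r$ and $\eta>0$
\begin{equation}\label{eq:main3}
f_c(\ell,r)\le f_3(\ell,r)=O\big(\ell^{r+1}\log^{5/2+\eta}\ell\big)
\end{equation}
(Theorem \ref{thm:3}). This improves \eqref{eq:oldupper} for every $r\ge2$, and the power of the logarithm no longer grows with $r$. We do not determine the exact order for $3\le c\le10$.

\subsubsection*{The method}
A random graph needs degree of order $\ell\log\ell$ to have chromatic number $\ell$, and its balls grow by this factor at each step. This is the source of the logarithms in \eqref{eq:oldupper}. Our graph has the same degree, but after the first step its balls grow only by a factor $O(\ell)$. Its vertices are triangles of an auxiliary graph $\Gamma$, and two triangles are adjacent if a random graph joins one to the other. A typical edge of $\Gamma$ lies in about $\log\ell$ triangles, and these overlaps slow the growth. The difficulty is to have such overlaps without creating large independent sets.

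Superimposing blow-ups of random graphs is an idea of Hefty, Horn, King and Pfender \cite{HHKP}, which builds on \cite{CJMS} and was applied to odd cycles in \cite{CJMPS}. Random induced subgraphs of spectral expanders were used in Ramsey theory by Mubayi and Verstra\"ete \cite{MV}, and triangles in small sets of Ramanujan complexes were studied in \cite{HLMOZ}. We count sets by small certificates, in the manner of Kleitman and Winston \cite{KW} and Sapozhenko \cite{Sa}. The exposure of a ball level by level, the notion of a horseshoe and the deletion of bad centers are adapted from \cite{AB}.

\subsection{Paper Structure}
\begin{itemize}
\item Section \ref{sec:complex} constructs $\Gamma$ and shows that its small sets contain few triangles.
\item Section \ref{sec:construction} defines our random graph and bounds its independence number.
\item Section \ref{sec:ball} describes the structure of a typical ball.
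\item Sections \ref{sec:11} and \ref{sec:3} prove \eqref{eq:main} and \eqref{eq:main3}, respectively.
\item Section \ref{sec:final} treats non-constant $c$ and lists what remains open.
\end{itemize}

\section{Thinning a Ramanujan Complex}\label{sec:complex}

Since the case $r=1$ is settled in \cite{AB}, we fix $r\ge2$ and $0<\eta<1$. Constants depend only on $r$ and $\eta$, and $\ell$ is sufficiently large. Put $\mu=\log\ell$, choose a prime $q$ with $\mu^{2+\eta}\le q\le2\mu^{2+\eta}$, and let
\[
\Delta=q\mu,\qquad \rho=\mu/q,\qquad D=2(q^2+q+1),\qquad t=\lceil40\log q\rceil .
\]
Note that $q\le\mu^3$. Let $\ell^2\le N\le\ell^{r+2}$, and call a set \emph{small} if its size is at most $N/q^{15}$.

\begin{thm}\label{thm:complex}
There are a constant $C$ and a graph $\Gamma$ on a set $X$, $|X|\le3N$, with the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item All degrees are at most $6\Delta$, adjacent vertices have at most $3\mu$ common neighbors, and there are at least $N\Delta\mu/4$ triangles.
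\item Every small set $U$ spans at most $Ce(U)$ triangles.
\item No nonempty small set spans a graph of minimum degree at least $C\mu$. For $1\le k<C\mu$, the number of small sets of size $u$ that span a graph of minimum degree at least $k$ is at most
\[
\exp\Big(Cu\big(\mu k^{-3/2}+\log(2C\mu/k)\big)\Big).
\]
\end{enumerate}
\end{thm}

We use two standard facts. A binomial variable $Z$ satisfies $\Pr(Z\ge x)\le(e\mathbb EZ/x)^x$ and $\Pr(Z\le\mathbb EZ/2)\le e^{-\mathbb EZ/8}$. In a graph of maximum degree at most $b$, each vertex lies in at most $(eb)^s$ connected sets of size $s$.

\subsection{The host graph}

Let $\mathcal B$ be the $1$-skeleton of the Bruhat--Tits building of $PGL_3(\F_q((y)))$. Its vertices are the homothety classes of $\F_q[[y]]$-lattices in $\F_q((y))^3$. Two classes are adjacent if they have representatives with $yL\subsetneq L'\subsetneq L$. Every neighborhood in $\mathcal B$ induces the incidence graph of the projective plane of order $q$.

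We need the Ramanujan complexes of Lubotzky, Samuels and Vishne \cite{LSV1}, \cite[Theorem 1.1]{LSV2}. The Jacquet--Langlands correspondence used there is proved in \cite{BR}. The injectivity radius of these complexes is bounded in \cite{LM}; see also \cite{EGL}.

\begin{thm}[\cite{LSV2,LM}]\label{thm:LSV}
For every odd prime $q$ and every $h\ge20$, the group $PGL_3(\F_{q^h})$ has a $D$-regular Cayley graph whose $2$-balls are isomorphic to those of $\mathcal B$. All its eigenvalues have absolute value at most $6q$, except for at most three, whose eigenfunctions have constant modulus.
\end{thm}

Take the largest $h$ with $q^{8h}\le N/\rho$. The Cayley graph then has $N_1$ vertices, where $N/(2q^8)\le N_1\le N/\rho$. Let $\Gamma_0$ be a disjoint union of copies of it with $N_0$ vertices in total, where $N/\rho\le N_0\le2N/\rho$. For $B\subseteq V(\Gamma_0)$, let $T_k(B)$ be the set of vertices of $\Gamma_0$ with at least $k$ neighbors in $B$.

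\begin{lem}\label{lem:host}
The graph $\Gamma_0$ contains no $K_{3,3}$. If $|B|\le N/q^{12}$, then $|T_k(B)|\le37q^2|B|/k^2$ for all $k>0$.
\end{lem}
\begin{proof}
A copy of $K_{3,3}$ would also appear in $\mathcal B$. Neighborhoods are bipartite, so two vertices on one side of it are non-adjacent. Write them as $[L],[L']$, where $L'\subset L$ has elementary divisors $1,y^a,y^2$ with $0\le a\le2$. Each common neighbor is represented by a lattice between $L'+yL$ and $L\cap y^{-1}L'$. The quotient of these two lattices has dimension at most $1$ over $\F_q$, so there are at most two common neighbors, a contradiction.

For the second claim, expand the indicator of $B$ in eigenfunctions in each copy. This gives
\[
\sum_v\deg_B(v)^2\le36q^2|B|+3D^2|B|^2/N_1\le37q^2|B|.\qedhere
\]
\end{proof}

\subsection{A random induced subgraph}

\begin{lem}\label{lem:sample}
There are a constant $C_1$ and a set $X\subseteq V(\Gamma_0)$, $|X|\le3N$, such that $\Gamma=\Gamma_0[X]$ satisfies \textup{(P1)} and the following.
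\begin{enumerate}[label=\textup{(\alph*)}]
\item Any $m\le\mu^{1+\eta/2}$ neighbors of a vertex of $\Gamma$ span at most $C_1m$ edges.
\item Every $S\subseteq V(\Gamma_0)$ satisfies $|T_t(S)\cap X|\le8\rho|T_t(S)|+t|S|$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y$ contain each vertex of $\Gamma_0$ independently with probability $\rho$. Call a vertex $v$ \emph{bad} if one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item It has more than $6\Delta$ neighbors in $Y$, or it shares more than $3\mu$ neighbors in $Y$ with one of its neighbors.
\item Some nonempty set $Z\subseteq Y$ of at most $\mu^{1+\eta/2}$ neighbors of $v$ spans a graph of minimum degree at least $C_1$.
\item It has a neighbor in a set $S$ that is connected in the square of $\Gamma_0$ and satisfies $|T_t(S)\cap Y|>8\rho|T_t(S)|+t|S|$.
\end{enumerate}
We show that each case has probability at most $q^{-10}$. In (i) the means are $(2+o(1))\Delta$ and $(1+o(1))\mu$, so the probability is $e^{-\Omega(\mu)}$. In (iii) there are at most $D(eD^2)^s\le q^{7s}$ sets $S$ of size $s$, and each satisfies the inequality with probability at most $e^{-ts}\le q^{-40s}$.

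For (ii) put $m=|Z|$ and $\theta=\eta/100$. Select each vertex of $Z$ with probability $\theta/3$. If $C_1$ is large, Markov's inequality yields $S\subseteq Z$ with $|S|\le\theta m$ such that at least $m/2$ vertices of $Z$ have two neighbors in $S$. There are at most $q^{3\theta m}$ choices for $S$. Inside the neighborhood of $v$, two vertices have at most one common neighbor, so $S$ leaves at most $m^2$ candidates for these $m/2$ vertices. Since $m\rho\le\mu^{-\eta/2}\le q^{-\eta/6}$, the probability of (ii) is at most
\[
\sum_{C_1\le m\le\mu^{1+\eta/2}}q^{3\theta m}\binom{m^2}{\lceil m/2\rceil}\rho^{\lceil m/2\rceil}
\le\sum_{m\ge C_1}q^{-\eta m/25}\le q^{-10}.
\]

The graph $\Gamma_0$ has $N_0D(q+1)/6$ triangles. By Chebyshev's inequality, w.h.p.\ $|Y|\le3N$ and $Y$ spans at least $(1/3-o(1))N\Delta\mu$ triangles. By Markov's inequality, w.h.p.\ at most $N_0q^{-9}$ vertices are bad, and these meet at most $N$ triangles. Fix such a $Y$ and remove its bad vertices to get $X$. Then (P1) and (a) hold.

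If $S$ is connected in the square of $\Gamma_0$, then either (b) holds already for $Y$, or all of $T_t(S)$ is bad and (b) is trivial. The components of a general $S$ in the square of $\Gamma_0$ have disjoint neighborhoods, so (b) follows by summation.
\end{proof}

\subsection{Dense small sets}

\begin{lem}\label{lem:cert}
Let $B\subseteq V(\Gamma_0)$ and $2t\le k\le D$. There is $S\subseteq B$ with $|S|\le7t|B|/k$ and $T_k(B)\subseteq T_t(S)$, such that
\[
|T_t(S)\cap X|\le8\rho|T_{k/20}(B)|+8t^2|B|/k.
\]
\end{lem}
\begin{proof}
Let $S_0$ contain each vertex of $B$ independently with probability $2t/k$. Call a vertex an \emph{error} if it lies in $T_k(B)\setminus T_t(S_0)$ or in $T_t(S_0)\setminus T_{k/20}(B)$. Only the at most $D|B|$ neighbors of $B$ can be errors, and each is one with probability at most $e^{-t/4}\le q^{-10}$. So for some choice of $S_0$ we have $|S_0|\le6t|B|/k$ and at most $9q^{-8}|B|$ errors.

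For each error of the first kind, add $t$ of its neighbors in $B$ to $S_0$. The resulting set $S$ has size at most $7t|B|/k$ and satisfies $T_k(B)\subseteq T_t(S)$. Moreover
\[
|T_t(S)|\le|T_{k/20}(B)|+9q^{-8}(1+tD)|B|\le|T_{k/20}(B)|+q^{-4}|B|.
\]
Now apply Lemma \ref{lem:sample}(b).
\end{proof}

Applying this lemma twice gains the factor $\rho$ once at each end of an edge.

\begin{lem}\label{lem:twice}
There is a constant $C_2\ge1$ with the following property. If $A\subseteq X$ is small and $40t^3\le k\le D$, then there is $S\subseteq A$ with $|S|\le7t|A|/k$ and $T_k(A)\subseteq T_t(S)$, such that
\[
|T_t(S)\cap X|\le\big((C_2\mu/k)^2+1/4\big)|A|.
\]
\end{lem}
\begin{proof}
Let $B=T_{k/20}(A)$. Then $|B|\le D|A|\le N/q^{12}$, so Lemmas \ref{lem:host} and \ref{lem:cert} give, for $2t\le j\le D$,
\[
|T_j(B)\cap X|\le O(\rho q^2|B|/j^2)+8t^2|B|/j.
\]
Using $\sum_j\min(a,b/j^2)=O(\sqrt{ab})$ we obtain
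\[
\frac{k|B|}{20}\le\sum_{v\in A}\deg_B(v)=\sum_{j=1}^D|A\cap T_j(B)|
\le2t|A|+O\big(q\sqrt{\rho|A||B|}\big)+t^3|B|.
\]
As $t^3\le k/40$, it follows that $|B|=O(t/k+\rho q^2/k^2)|A|$. Apply Lemma \ref{lem:cert} to $A$. Since $\rho q=\mu$ and $t^2/k=o(1)$, its bound is $(O(\mu^2/k^2)+o(1))|A|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
Put $k_0=2C_2\mu$. If a small set $A$ spans minimum degree at least $k_0$, then $A\subseteq T_{k_0}(A)\cap X$, and Lemma \ref{lem:twice} gives $|A|\le|A|/2$. Thus $A$ is empty, which is the first part of (P3).

It follows that a small set $U$ can be ordered so that each vertex has fewer than $k_0$ later neighbors. The triangles whose first vertex is $v$ correspond to the edges among the later neighbors of $v$. By Lemma \ref{lem:sample}(a), $U$ spans at most $C_1e(U)$ triangles. This proves (P2).

Let $1\le k<k_0$ and $\kappa=2k_0/k$. We claim that at most $|X|\kappa^{O(m)}$ small \emph{connected} sets $A$ of size $m$ span minimum degree at least $k$. If $k\le\sqrt\mu$, the bound $|X|(eD)^m$ suffices. Otherwise take $S$ from Lemma \ref{lem:twice}. Every vertex of $A$ has a neighbor in $S$, so $S$ is connected in the cube of $\Gamma_0$. Hence the number of choices for $S$ is at most
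\[
|X|\sum_{s\le7tm/k}(eD^3)^s\le|X|e^{O(m)}.
\]
Given $S$, the set $A$ lies in $T_t(S)\cap X$, which has size at most $\kappa^2m$. This leaves at most $(e\kappa^2)^m$ choices and proves the claim.

By the K\H{o}v\'ari--S\'os--Tur\'an theorem, a $K_{3,3}$-free graph on $m$ vertices has $O(m^{5/3})$ edges. So if a $u$-set spans minimum degree at least $k$, each of its components has $\Omega(k^{3/2})$ vertices. There are at most $2^u$ choices for the sequence of component sizes. The number of such small sets is therefore at most
\[
2^u|X|^{O(uk^{-3/2})}\kappa^{O(u)}.
\]
Since $\log|X|=O(\mu)$, this completes the proof of (P3).
\end{proof}

\section{The Construction and Its Independence Number}\label{sec:construction}

By considering a random partition, fix $X=X_1\cup X_2\cup X_3$ so that at least $2/9$ of the triangles of $\Gamma$ meet all three parts. Let $\sqrt\ell\le d\le\ell$ and $p=d/N$. Let $R$ be the random graph on $X$ in which each pair \emph{inside a part} is an edge independently with probability $p$, and there are no other edges.

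\begin{definition}
The vertices of $G$ are the triangles of $\Gamma$ that meet all three parts. Two of them are adjacent if an edge of $R$ joins a vertex of one to a vertex of the other.
\end{definition}

By (P1),
\begin{equation}\label{eq:size}
N\Delta\mu/18\le|V(G)|\le9N\Delta\mu.
\end{equation}

\begin{thm}\label{thm:alpha}
There is a constant $C_3$, independent of $N$ and $d$, such that w.h.p.\ $\alpha(G)\le C_3\mu/p$.
\end{thm}
\begin{proof}
A set of $u\ge6$ vertices of $X$ contains at least $u^2/12$ pairs inside parts, so it is independent in $R$ with probability at most $e^{-pu^2/12}$. By a union bound, w.h.p.\ every independent set of $R$ has size $O(\mu/p)$, and in particular is small. For integers $1\le k<C\mu$ put
\[
u_k=\frac{12}{p}\Big(1+C\mu k^{-3/2}+C\log(2C\mu/k)\Big).
\]
For $u\ge u_k$, property (P3) shows that the expected number of small $u$-sets that are independent in $R$ and span minimum degree at least $k$ in $\Gamma$ is at most $e^{-u}$. Since $u_k\ge12\ell$, w.h.p.\ there is no such set for any $k$ and any $u\ge u_k$.

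Take an independent set of $G$, and let $U\subseteq X$ be the union of its triangles. Then $U$ is independent in $R$. Hence the $k$-core of $\Gamma[U]$ has fewer than $u_k$ vertices, and it is empty for $k\ge C\mu$. Delete vertices of minimum degree from $\Gamma[U]$ one at a time. A vertex that has degree $j$ when it is deleted lies in the $k$-core for all $k\le j$. Therefore
\[
e(U)\le\sum_{1\le k<C\mu}u_k=O(\mu/p).
\]
By (P2), the set $U$ spans $O(\mu/p)$ triangles.
\end{proof}

We now fix the parameters, up to a number $\Lambda\in\{1,4\sqrt\Delta\}$. Let
\begin{equation}\label{eq:param}
d=37C_3\ell/\Delta,\qquad a_i=3(30d\Delta)^i,\qquad N=100\Lambda d\,a_r .
\end{equation}
These satisfy our assumptions on $d$ and $N$. Moreover $N=\tO(d^{r+1})$ and
\begin{equation}\label{eq:scales}
pa_r=\frac1{100\Lambda},\qquad a_i=\tO(Nd^{\,i-r-1}),\qquad pa_i=\tO(d^{\,i-r})\qquad(0\le i\le r).
\end{equation}

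\begin{cor}\label{cor:delete}
Suppose that for each vertex $z$ of $G$, the $r$-ball around $z$ is $c$-colorable with probability at least $0.9$. Then $f_c(\ell,r)=O(\Lambda\ell^{r+1}\log\ell)$.
\end{cor}
\begin{proof}
Delete every vertex whose $r$-ball is not $c$-colorable. All $r$-balls of the remaining graph $G'$ are $c$-colorable, and with probability at least $4/5$ it contains at least half of the vertices. By Theorem \ref{thm:alpha} and \eqref{eq:size}, with positive probability
\[
\chi(G')\ge\frac{|V(G')|}{\alpha(G')}\ge\frac{d\Delta}{36C_3}>\ell .
\]
Finally $|V(G')|\le9N\Delta\mu=O(\Lambda(d\Delta)^{r+1}\mu)$.
\end{proof}

\section{Gradually Revealing a Ball}\label{sec:ball}

Fix a vertex $z$ of $G$. For $S\subseteq X$, let $R(S)$ be the set of vertices with an $R$-neighbor in $S$, and let $\overline S$ consist of $S$ and all its $\Gamma$-neighbors. Define
\[
A_0=z,\qquad A_i=\overline{A_{i-1}\cup R(A_{i-1})}.
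\]
By induction, every triangle at distance at most $i$ from $z$ in $G$ is contained in $A_i$. It thus suffices to color the vertices of $G$ that are contained in $A_r$.

\subsection{Rounds, classes and patches}

In \emph{round} $i=1,\dots,r$ we examine all pairs with an end in $A_{i-1}$ that have not been examined before. This determines $A_i$. If an edge found in round $i$ has an end outside $A_{i-1}$, that end is its \emph{head}. W.h.p.\ $R$ has maximum degree at most $4d$, and then $|A_i|\le a_i$ for all $i$. We stop and declare failure if this bound is violated, so it may be assumed in the expectations below.

Edges found in the $r$ rounds are \emph{old}, and all other edges of $R[A_r]$ are \emph{fresh}. Given the rounds, fresh edges appear independently, each with probability at most $p$.

\begin{definition}
A \emph{class} is a component of $\Gamma[A_r]$. Its \emph{level} is the least $i$ for which it meets $A_i$, and the class of level $0$ is the \emph{root}. A class is \emph{simple} if it has level $r$ and meets exactly one old edge. Let $\Sigma$ be the union of the simple classes and $W=A_r\setminus\Sigma$. Let $P\subseteq\Sigma$ be the set of vertices of $\Sigma$ that meet a fresh edge. A \emph{patch} is a component of $\Gamma[P]$, and it has level $r$.
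\end{definition}

A class of level $i\ge1$ contains the head of an edge found in round $i$. This edge leads to a class of lower level. Choose one such edge as the \emph{parent edge} of the class, and call the class at its other end the \emph{parent}. A simple class equals $\overline{\{v\}}$, where $v$ is the head of its parent edge.

\begin{definition}
The \emph{nodes} of the multigraph $H$ are the non-simple classes and the patches. Every edge of $R[A_r]$, other than the parent edges of simple classes, gives an edge of $H$ between the nodes containing its ends. In addition, each patch is joined by a \emph{parent edge} to the parent of the simple class that contains it.
\end{definition}

Thus every node other than the root has a parent edge leading to a lower level. We use the word \emph{few} for quantities that are $\tO(Nd^{-3})$.

\begin{lem}\label{lem:typical}
There is a constant $\delta$ such that w.h.p.\ the following hold.
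\begin{enumerate}[label=\textup{(\alph*)}]
\item Every class has diameter at most $\delta$ in $\Gamma$, and so has $\tO(1)$ vertices.
\item $|W|=\tO(Nd^{-2})$, and no edge of $R$ has both ends in the same non-simple class.
\item There are few edges of each of the following kinds:
\begin{itemize}
\item old edges at classes of level $r$ that meet at least three old edges;
\item edges of round $r-1$ at classes of level $r-1$ that meet at least two such edges;
\item edges of round $r$ between classes of level less than $r$;
\item fresh edges with both ends in $W$.
\end{itemize}
\end{enumerate}
\end{lem}
\begin{proof}
Given the earlier rounds, the vertices outside $A_{i-1}$ become heads in round $i$ independently, each with probability at most $pa_{i-1}=\tO(1/d)$. The probability that some $r+2$ heads lie within any given constant distance of each other is therefore $\tO(Nd^{-r-2})=o(1)$. Every vertex of a class is within distance $r$ of $z$ or of a head in that class. A class with at least $r+2$ heads would thus contain $r+2$ heads within distance $O(r^2)$ of each other. So w.h.p.\ each class has at most $r+1$ heads, and (a) follows.

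The remaining bounds follow from Markov's inequality and \eqref{eq:scales}. For fixed $j$, the expected number of $j$-sets of edges of round $i$ whose heads are within distance $\delta$ of each other is
\[
\tO\big(N(pa_{i-1})^j\big)=\tO\big(Nd^{-j(r+1-i)}\big).
\]
Take $(i,j)=(r,2)$ and note that at most $a_{r-1}$ classes have level less than $r$. This gives the bound on $|W|$. The choices $(r,3)$ and $(r-1,2)$ give the first two items of (c).

An edge of the third kind joins $A_{r-1}$ to a vertex within distance $\delta$ of $A_{r-1}$. The expected number of such edges in round $r$ is $\tO(pa_{r-1}^2)=\tO(Nd^{-3})$. For the fourth kind the expectation is at most $p|W|^2=\tO(Nd^{-3})$. Finally, the expected number of old edges with ends at distance at most $\delta$ is $\tO(pa_{r-1})=o(1)$, and that of fresh edges inside non-simple classes is $\tO(p|W|)=o(1)$.
\end{proof}

\subsection{Subgraphs of minimum degree three}

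\begin{lem}\label{lem:sparse}
W.h.p.\ every subgraph of $H$ with $f$ edges and $m\ge1$ nodes other than the root satisfies the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $m\le Nd^{-3.4}$, then $f<3m/2$.
\item If $m=\tO(Nd^{-3})$, then $f\le(3/2+o(1))m$.
\item If $m\le Nd^{-2}$, then fewer than $1.4m$ of its edges join two nodes of level $r$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose the $m$ nodes lie in $m-j$ classes. Distinct edges of $H$ come from distinct edges of $R$, except for the parent edges of patches in the same class. So the $f$ edges come from at least $f-j$ edges of $R$. For $a\ge1$ the inequality $f-j<a(m-j)$ implies $f<am$. Hence it suffices to bound the number of edges of $R$ spanned by $m$ classes and the root.

Choose one vertex from each of the $m$ classes. By Lemma \ref{lem:typical}(a), all these edges lie among the $\tO(m)$ vertices within distance $\delta$ of $z$ or of a chosen vertex. Write $m=Nd^{-x}$ with $x\ge2$. The probability that some choice of $m$ vertices yields at least $am$ edges is at most
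\[
\binom{|X|}{m}\binom{\tO(m^2)}{\lceil am\rceil}p^{\lceil am\rceil}
\le\Big(\tO\big(d^{\,x-a(x-1)}\big)\Big)^m .
\]
The exponent $x-a(x-1)$ is at most $-0.2$ when $a=3/2$ and $x\ge3.4$. For any fixed $0<\gamma<1$, it is at most $-\gamma/2$ when $a=3/2+\gamma$ and $x\ge3-\gamma$. Summing over $m$ proves (i) and (ii).

Edges between nodes of level $r$ are fresh. For (iii), condition on the rounds, count only fresh edges, and choose the $m$ vertices from $A_r$. As $a_r\le N/d$, the exponent becomes $(x-1)-1.4(x-1)\le-0.4$.
\end{proof}

\begin{prop}\label{prop:core}
W.h.p.\ $H$ has no nonempty loopless subgraph of minimum degree at least $3$ with few fresh edges.
\end{prop}
\begin{proof}
Assume the conclusions of Lemmas \ref{lem:typical} and \ref{lem:sparse}, and let $F$ be such a subgraph. Let $m\ge1$ be its number of nodes other than the root.

\emph{Step 1: $F$ has few nodes.} A node of level $r$ has at most two edges that are not fresh, unless it is a class covered by the first item of Lemma \ref{lem:typical}(c). Hence $F$ has few nodes of level $r$, and few of its edges meet them. A node of $F$ of level $r-1$ meets at least one of the following in $F$: a fresh edge, an edge to a node of level $r$, an edge of round $r$ to a class of level less than $r$, or three edges of round $r-1$. Each case accounts for few nodes. Finally, at most $a_{r-2}=\tO(Nd^{-3})$ nodes have level at most $r-2$. Thus $m=\tO(Nd^{-3})$.

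\emph{Step 2: almost all nodes of $F$ have level $r$.} The graph $F$ has at least $3m/2$ edges, so $m>Nd^{-3.4}$ by Lemma \ref{lem:sparse}(i). Consequently all of $H$ has only $o(m)$ non-root nodes of level at most $r-3$: there are none if $r\le3$, and at most $a_{r-3}=\tO(Nd^{-4})$ otherwise. By Lemma \ref{lem:sparse}(ii) the degrees in $F$ sum to at most $(3+o(1))m$. Since each is at least $3$,
\begin{equation}\label{eq:cubic}
\text{any $o(m)$ nodes, together with the root, meet only $o(m)$ edges of $F$.}
\end{equation}

Consider $i=r-2$ and then $i=r-1$. Suppose that $F$ has $o(m)$ non-root nodes of level less than $i$, and let $b$ be its number of non-root nodes of level $i$. By \eqref{eq:cubic}, only $o(m)$ of the $b$ parent edges of these nodes belong to $F$. Add the others to $F$, with their ends. Let $b'\le b$ be the number of new non-root nodes of level $r-2$, and add their parent edges as well, with their ends. The resulting graph has $m+b'+o(m)$ non-root nodes and at least $3m/2+b+b'-o(m)$ edges. Lemma \ref{lem:sparse}(ii) gives $b-b'/2\le o(m)$, and so $b=o(m)$.

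Thus $F$ has $o(m)$ non-root nodes of level less than $r$. By \eqref{eq:cubic}, at least $(3/2-o(1))m$ of its edges join two nodes of level $r$. This contradicts Lemma \ref{lem:sparse}(iii).
\end{proof}

\section{Upper Bound for $f_{11}(\ell,r)$}\label{sec:11}

\begin{thm}\label{thm:11}
For every fixed $r\ge1$ we have $f_{11}(\ell,r)=O(\ell^{r+1}\log\ell)$. Consequently \eqref{eq:main} holds for every fixed $c\ge11$.
\end{thm}
\begin{proof}
Let $r\ge2$ and take $\Lambda=1$. By Corollary \ref{cor:delete} it is enough to color the vertices of $G$ contained in $A_r$ with $11$ colors, with probability at least $0.9$. Each of them is a triangle of $\Gamma$, and so lies in a single class.

Consider the subgraph of $H$ induced by the nodes of level less than $r$. By Lemma \ref{lem:typical}, w.h.p.\ it is loopless and has few fresh edges. By Proposition \ref{prop:core} it is then $2$-degenerate. Color it with three colors, and give each triangle in one of these classes the color of its class. Adjacent triangles receive different colors.

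Every edge of $R$ with both ends in classes of level $r$ is fresh. The expected number of cycles of fresh edges is at most $\sum_{k\ge3}(pa_r)^k<0.01$. If there is none, let $\sigma:A_r\to\{0,1\}$ be a proper coloring of the graph of fresh edges. Give a triangle $\{x_1,x_2,x_3\}$ with $x_i\in X_i$ that lies in a class of level $r$ the color
\[
\big(\sigma(x_1),\sigma(x_2),\sigma(x_3)\big),
\]
taken from a new palette of eight colors. If two such triangles are adjacent, a fresh edge joins their vertices in some part $X_i$, so their colors differ in coordinate $i$.

Hence $3+8$ colors suffice with probability at least $0.99-o(1)$. The second assertion follows from \eqref{eq:lower} and the inequality $f_c\le f_{11}$.
\end{proof}

\section{$2$-Degeneracy and Upper Bound for $f_3(\ell,r)$}\label{sec:3}

\begin{thm}\label{thm:3}
For every fixed $r\ge1$ and $\eta>0$ we have $f_3(\ell,r)=O(\ell^{r+1}\log^{5/2+\eta}\ell)$.
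\end{thm}

We may assume that $r\ge2$ and $\eta<1$. Take $\Lambda=4\sqrt\Delta=O(\mu^{3/2+\eta/2})$. By Corollary \ref{cor:delete}, the theorem follows from the next lemma and proposition.

\begin{lem}
If $H$ is loopless and $3$-colorable, then the $r$-ball around $z$ is $3$-colorable.
\end{lem}
\begin{proof}
A triangle in a non-simple class gets the color of that class. A triangle in a simple class meets at most one patch. If it meets one, it gets the color of that patch. Otherwise it gets any color different from that of the parent of its class.

Let two triangles be joined by an edge of $R$. If this is the parent edge of a simple class, their colors differ because every triangle in that class avoids the color of the parent. Any other edge gives an edge of $H$, and the two triangles have the colors of its ends.
\end{proof}

\begin{prop}\label{prop:H}
With probability at least $0.95-o(1)$, the multigraph $H$ is loopless and $2$-degenerate.
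\end{prop}
\begin{proof}
Condition on the $r$ rounds. Let $Q$ be the adjacency matrix of $\Gamma[\Sigma]$, and let $J$ be the all-ones matrix of the same size. By (P1), the graph induced by a simple class is the union of a star with at most $6\Delta$ edges and a graph of maximum degree at most $3\mu$. Hence, in operator norm,
\[
\|Q\|\le\sqrt{6\Delta}+3\mu\le\Lambda,\qquad\|pJ\|\le pa_r=\frac1{100\Lambda}.
\]
Let $\Phi$ be the multigraph on $P$ consisting of the edges of $\Gamma[P]$ and the fresh edges inside $P$. We bound its cycles and then certain paths.

\emph{Cycles.} Suppose that $\Phi$ has a cycle containing a fresh edge, and take a shortest one, of length $k\ge2$. No other fresh edge joins two of its vertices, unless $k=2$. A vertex between two $\Gamma$-edges of the cycle belongs to $P$, so it meets a fresh edge that leaves the cycle. Call this edge a \emph{witness}. The witnesses and the fresh edges of the cycle are all distinct.

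Fix one of the at most $2^k$ patterns of $\Gamma$-steps and fresh steps. The expected number of such cycles with this pattern is at most the trace of a product. The product has a factor $Q$ for each $\Gamma$-step, a factor $pJ$ for each fresh step, and a scalar factor $pa_r$ for each witness. Since $J$ has rank one and occurs at least once, the trace is at most the product of the norms.

Let $g$ be the number of $\Gamma$-steps, and let $h$ be the number of fresh steps and witnesses. Each $\Gamma$-step is followed by a fresh step or a witness, so $h\ge g$. Also $h\ge k-g$, and thus $h\ge k/2$. The product of the norms is at most
\[
\Lambda^g(100\Lambda)^{-h}\le10^{-k}.
\]
Therefore $\Phi$ has a cycle containing a fresh edge with probability at most $\sum_{k\ge2}5^{-k}=0.05$. Let $\mathcal E$ be the event that it has none.

\emph{Horseshoes.} A \emph{horseshoe} is a path $x_0\dots x_k$ in $\Phi$, $k\ge0$, together with two distinct fresh edges joining $x_0$ and $x_k$ to $W$. On $\mathcal E$, every inner vertex between two $\Gamma$-steps again has a witness that leaves the path. Now $h\ge g-1$ and $h\ge k-g$, so the product of the norms is at most $\Lambda10^{1-k}$. Summing the entries of the product costs a factor $|\Sigma|\le a_r$, and the two end edges contribute $(p|W|)^2$. So the expected number of fresh edges on horseshoes, restricted to $\mathcal E$, is at most
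\[
(p|W|)^2a_r\Lambda\sum_{k\ge0}(k+2)2^k10^{1-k}=\tO(Nd^{-3}),
\]
by Lemma \ref{lem:typical}(b) and \eqref{eq:scales}. Hence, with probability at least $0.95-o(1)$, the event $\mathcal E$ holds and few fresh edges lie on horseshoes.

\emph{Conclusion.} On $\mathcal E$, the patches and the fresh edges between them form a forest, with no loops or parallel edges. Together with Lemma \ref{lem:typical}(b), this shows that $H$ is loopless.

Suppose that $F\subseteq H$ is nonempty and has minimum degree at least $3$. A patch has only one parent edge, so each patch of $F$ meets at least two fresh edges of $F$. Any fresh edge of $F$ that meets a patch can therefore be extended through the forest, in both directions, until it reaches $W$. Joining consecutive edges by $\Gamma$-paths inside the patches shows that it lies on a horseshoe. All other fresh edges have both ends in $W$, and there are few of them by Lemma \ref{lem:typical}(c). Thus $F$ has few fresh edges, contrary to Proposition \ref{prop:core}.
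\end{proof}

\section{Final Remarks}\label{sec:final}

\subsection{Non-constant $c$}
The graph $G'$ in Corollary \ref{cor:delete} has independence ratio less than $1/\ell$. As in \cite{AB}, we can replace each of its vertices by a clique of size $k$. This keeps the independence number and multiplies the number of colors needed in a ball by at most $k$. Take $k=\lfloor c/11\rfloor$, and use the graph from Theorem \ref{thm:11} with $\lceil\ell/k\rceil$ in place of $\ell$ (or with a large constant, if that is larger). For fixed $r\ge2$ this gives, uniformly in $\ell\ge c\ge11$,
\[
f_c(\ell,r)=O\big(\ell^{r+1}\log\ell/c^{r}\big).
\]

\subsection{Small values of $c$}
For $3\le c\le10$ and $r\ge2$, a factor $\log^{3/2+o(1)}\ell$ remains between \eqref{eq:lower} and \eqref{eq:main3}. We have not optimized the constant $11$, but reaching $c=3$ seems to require another idea. When $\Lambda=1$, the last level of a ball contains many overlapping complete bipartite graphs, and we see no way to make their union bipartite. It would be interesting to decide whether $f_3(\ell,r)=\Theta(\ell^{r+1}\log\ell)$. Our construction gives nothing for $c=2$, where even the exponent of $\ell$ is unknown for $r\ge2$.

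\end{document}
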